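\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\cF}{\mathcal F}

\title[The size of irreducible quadrangulations]{The size of irreducible quadrangulations and minimal closed 2-cell embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the maximum order of an irreducible bipartite quadrangulation of Euler genus $g\geq 2$: it is $4g+2$. Equivalently, the maximum number of edges in a minor-minimal embedding of face-width two is $5g$. The same vertex bound holds for all triangle-free irreducible quadrangulations. For arbitrary irreducible quadrangulations we improve the bound $186g-64$ of Nakamoto and Ota to $8g-6$.
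\end{abstract}

\maketitle

\section{Introduction}

Many families of embedded graphs can be generated from finitely many irreducible members by local moves, and it is a basic problem to decide how large these members can be. A quadrangulation is a simple graph embedded in a closed surface so that each face is a disc bounded by a $4$-cycle. A face can be contracted by identifying two of its opposite vertices, and a quadrangulation is irreducible if no such contraction gives another quadrangulation. Bipartite quadrangulations are of particular interest because they are the radial graphs of closed 2-cell embeddings. Under this correspondence the irreducible ones become the minor-minimal embeddings of face-width two.

Barnette \cite{B87} studied minimal closed 2-cell embeddings in the projective plane and the torus, and Malni\v{c} and Mohar \cite{MM} showed that each orientable surface has finitely many. Complete lists of irreducible quadrangulations are known for the projective plane, the torus and the Klein bottle \cite{NN,N96,N95}. For a surface of Euler genus $g$, Nakamoto and Ota \cite{NO} proved in 1995 that an irreducible quadrangulation has at most $186g-64$ vertices. We know of no later improvement, even in the bipartite case.

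There is a parallel theory for triangulations. Barnette and Edelson \cite{BE} proved finiteness, Joret and Wood \cite{JW} obtained the bound $13g-4$, and Sulanke \cite{S} constructed examples with $\lfloor 11g/2\rfloor$ vertices. Recently Delecroix, Fontaine and de Mesmay \cite{DFM} found the correct order of growth for every face-width $k$ on orientable surfaces. Their results bound the number of edges of a minor-minimal embedding with $h$ handles by $480k^2h$. In each of these settings the upper bounds exceed the known examples by a constant factor.

We will find the exact maximum for face-width two, for every Euler genus. The proofs in \cite{NO,JW} pack nonplanar subgraphs into the surface. We instead bound the two colour classes separately. We attach an integer to each set of vertices of one colour, and show that if it is negative on a proper connected set then the surface can be cut into two pieces of smaller genus.

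\subsection{Summary of main results}

Sections \ref{sec_background} to \ref{sec_excess} set up the tools that we need. Our results are as follows.

\begin{itemize}
\item Theorems \ref{thm_excess} and \ref{thm_equality} show that if an irreducible bipartite quadrangulation cannot be cut as above, then each colour class has at most $2g+2$ vertices, with equality only for $K_{3,2g+2}$.
\item Theorem \ref{thm_main} shows that every bipartite quadrangulation other than $K_{3,4}$ has at most $5g$ faces for which both contractions are blocked.
\item It follows that an irreducible bipartite quadrangulation of Euler genus $g\geq 2$ has at most $4g+2$ vertices, and at most $3g$ of each colour. Both bounds are attained on every nonorientable surface with $g\geq2$ (Corollary \ref{cor_order} and Theorem \ref{thm_examples}).
\item Theorem \ref{thm_general} extends the bound $4g+2$ to triangle-free quadrangulations, and gives the bound $8g-6$ with no restriction on the graph.
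\item As an application, the maximum numbers of edges and vertices in a minor-minimal embedding of face-width two and Euler genus $g\geq 2$ are $5g$ and $3g$ (Theorem \ref{thm_minor}).
\end{itemize}
We do not determine the exact maximum when the surface is required to be orientable, or when triangles are allowed. See Conjecture \ref{conj}.

\section{Quadrangulations and blocked faces}
\label{sec_background}

Unless stated otherwise, surfaces are compact, connected and without boundary. The Euler genus is $g=2-\chi$. If a quadrangulation $Q$ has Euler genus $g$, $n$ vertices, $e$ edges and $f$ faces, then
\begin{equation}
\label{eq_euler}
f=n+g-2,\qquad e=2f.
\end{equation}
We write $(a,b,c,d)$ for a face with these vertices in cyclic order. The faces at a vertex correspond to the consecutive pairs of edges in its rotation, which gives the following fact.

\begin{lem}
\label{lem_corner}
If the boundaries of two distinct faces both contain the path $u,v,w$, then $v$ has degree two. \qed
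\end{lem}

The diagonals of a face $(a,b,c,d)$ are the pairs $\{a,c\}$ and $\{b,d\}$. We say that a diagonal is \emph{blocked} if its vertices are adjacent or have at least three common neighbours. A face is blocked if both of its diagonals are, and $\kappa(Q)$ denotes the number of blocked faces. Every vertex of a blocked face has degree at least three.

Suppose that $\{a,c\}$ is not blocked and that $Q$ is not the $4$-cycle in the sphere. To contract the face across $\{a,c\}$, we delete its interior and identify the path $b,a,d$ with the path $b,c,d$. The result is a quadrangulation of the same surface, whose faces correspond to the other faces of $Q$. For a blocked diagonal this operation would create a loop or parallel edges. So we say that $Q$ is \emph{irreducible} if all of its faces are blocked. With this convention the $4$-cycle is not counted as irreducible.

We call the two colour classes of a bipartite quadrangulation black and white. Each face then has a black diagonal and a white diagonal, and a diagonal can be blocked only by a third common neighbour. The next lemma uses a pair of crossing loops, as in the treatment of blocked quadrilaterals in tight surface graphs in \cite{CKPS}.

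\begin{lem}
\label{lem_sphere}
A bipartite quadrangulation of the sphere has no blocked face.
\end{lem}

\begin{proof}
Suppose that $(a,b,c,d)$ is blocked. Let $x$ be a third common neighbour of $a,c$ and let $y$ be a third common neighbour of $b,d$. Since $x$ and $y$ have different colours, the paths $a,x,c$ and $b,y,d$ are disjoint. Close each of them by an arc across the face. We obtain two simple loops that meet in one point and cross there, which is impossible in the sphere.
\end{proof}

\begin{lem}
\label{lem_contract}
Suppose that $Q$ is bipartite and that $Q'$ is obtained by contracting $(a,b,c,d)$ across $\{a,c\}$. If a diagonal of another face $F$ is blocked in $Q$ but not in $Q'$, then this diagonal is $\{b,d\}$, and one of $a,c$ lies on $F$ and has degree two in $Q$. In particular, every blocked face of $Q$ is blocked in $Q'$.
\end{lem}

\begin{proof}
A pair loses a common neighbour only if both of its vertices are adjacent to $a$ and $c$. So the diagonal is $\{b,d\}$, and it has exactly three common neighbours in $Q$. Two of them lie on $F$, so $F$ contains $a$ or $c$. Now apply Lemma \ref{lem_corner}.
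\end{proof}

The graph $K_4$ quadrangulates the projective plane with three faces. Placing a new vertex in each face, joining it to the four old vertices and deleting the old edges gives a quadrangulation by $K_{3,4}$. It has six faces, all blocked. This will be the only exception to our main theorem, and we need to know that it does not give rise to further exceptions.

\begin{lem}
\label{lem_k34}
In the situation of Lemma \ref{lem_contract}, if the graph of $Q'$ is $K_{3,4}$ then $\kappa(Q)\leq 5$.
\end{lem}

\begin{proof}
Otherwise all six faces of $Q$ other than $(a,b,c,d)$ are blocked, so $a$ and $c$ have degree at least three. The merged vertex has degree $\deg a+\deg c-2\leq4$, so both have degree exactly three. Let $s$ and $t$ be the neighbours of $a$ and $c$ respectively that lie outside $\{b,d\}$. They are distinct vertices of degree three in $Q'$. By Lemma \ref{lem_corner}, the vertices opposite to $s$ in its three faces of $Q'$ are distinct, so one of them is $t$. Thus $\{s,t\}$ is a diagonal. But $s$ and $t$ have only two common neighbours in $Q$, a contradiction.
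\end{proof}

\section{Splittings}
\label{sec_split}

In this section $Q$ is a bipartite quadrangulation. For a set $\cF$ of faces, let $Q[\cF]$ be the union of their boundary cycles. Given a partition of the faces into nonempty sets $\cF_1$ and $\cF_2$, let $\partial$ be the subgraph formed by the edges that lie on one face from each set. It is nonempty because the surface is connected. By looking at the rotation at each vertex, we see that all degrees in $\partial$ are even and that
\[
Q[\cF_1]\cap Q[\cF_2]=\partial.
\]
We say that $(\cF_1,\cF_2)$ is a \emph{splitting} if
\begin{enumerate}[(S1)]
\item $\partial$ is a cycle or is isomorphic to $K_{2,2k}$ for some $k\geq1$, and
\item for $i=1,2$, each diagonal of each face in $\cF_i$ has at least three common neighbours in the graph $Q[\cF_i]$.
\end{enumerate}

When $\partial$ is $K_{2,2k}$ we will change the embedding at its two vertices of degree $2k$. This idea is familiar from the additivity theorems of Archdeacon \cite{A} and Miller \cite{M} for graphs that share two vertices. We need to keep control of the faces, so we give the details.

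\begin{lem}
\label{lem_matching}
Suppose that $M$ and $M'$ are perfect matchings on a set of $2k\geq2$ points. There is a perfect matching $P$ on these points such that each of the multigraphs $M\cup P$ and $M'\cup P$ is a single cycle.
\end{lem}

\begin{proof}
This is clear for $k=1$. For $k\geq2$, choose distinct points $c,c'$ that are not partners in either matching. Delete them, and in each of $M,M'$ match their two former partners with each other. Apply induction and add $cc'$ to the matching obtained.
\end{proof}

\begin{lem}
\label{lem_close}
Suppose that $Q$ has Euler genus $g$ and that $(\cF_1,\cF_2)$ is a splitting. There are bipartite quadrangulations $Q_1,Q_2$ with Euler genera $g_1,g_2\geq1$ such that $g_1+g_2=g$, the set $\cF_i$ is a proper subset of the faces of $Q_i$, and every member of $\cF_i$ is blocked in $Q_i$.
\end{lem}

\begin{proof}
Let $\Sigma_i$ be the union of the closed faces in $\cF_i$. Each component of $\Sigma_i$ meets the connected graph $\partial\subset\Sigma_i$, so $\Sigma_i$ is connected. Also
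\[
\chi(\Sigma_1)+\chi(\Sigma_2)=2-g+\chi(\partial).
\]

If $\partial$ is a cycle then $\Sigma_i$ is a surface with boundary $\partial$. To form $Q_i$, attach a disc containing a new black vertex joined to all white vertices of $\partial$.

Otherwise $\partial$ is complete bipartite with parts $\{x,y\}$ and $J$, where $|J|=2k$. At each $c\in J$, the faces of $\cF_i$ form one interval of the rotation, running from $cx$ to $cy$. At $x$ they form $k$ intervals, whose end edges define a perfect matching $M$ on $J$. Similarly $y$ gives a perfect matching $M'$. Take $P$ as in Lemma \ref{lem_matching}, and form $Q_i$ by attaching a face $(x,c,y,c')$ to $\Sigma_i$ for each $cc'\in P$. Every edge now lies on two faces, and the faces at each vertex form a single cycle. So $Q_i$ is a quadrangulation of a surface.

In the first case $\chi(\partial)=0$ and we added two discs in total. In the second $\chi(\partial)=2-2k$ and we added $2k$ discs. In both cases $g_1+g_2=g$. The faces in $\cF_i$ are blocked by (S2), and so $g_i\geq1$ by Lemma \ref{lem_sphere}.
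\end{proof}

\section{Excess}
\label{sec_excess}

Now let $Q$ be an irreducible bipartite quadrangulation of Euler genus $g$, with colour classes $B$ and $W$. Then $g\geq1$ and all degrees are at least three. Let $\Gamma_B$ be the simple graph on $B$ whose edges are the black diagonals, and define $\Gamma_W$ similarly. The neighbours of a white vertex $y$, in the order of its rotation, form a cycle $C_y$ in $\Gamma_B$. Since $Q$ is connected, so is $\Gamma_B$. The words neighbour and degree will refer to $Q$ unless we name another graph.

We say that a nonempty set $X\subset B$ is connected if $\Gamma_B[X]$ is connected. A \emph{bond} of $X$ is a partition of $X$ into two connected sets. Let $N(X)$ be the set of white vertices that have a neighbour in $X$. A white vertex is \emph{interior} to $X$ if all of its neighbours are in $X$, and we write $I(X)$ for the set of these. A white vertex is \emph{active} for $X$ if it has at least two neighbours in $X$ and is not interior. Define the \emph{excess} of $X$ to be
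\[
\sigma(X)=3+\sum_{c\in X}(\deg c-3)-|N(X)|-|I(X)|.
\]
For disjoint $Y,Z\subset B$, let $\mu(Y,Z)$ be the number of white vertices that have neighbours in each of $Y$, $Z$ and $B-(Y\cup Z)$.

We will bound $\sigma$ by breaking connected sets into smaller connected sets. Barnette's proof of the lower bound theorem \cite{B73} counts in a similar way, removing one element at a time. For us it is essential to allow arbitrary bonds.

\begin{lem}
\label{lem_excess}
The excess has the following properties.
\begin{enumerate}
\item If $|X|=1$ then $\sigma(X)=0$.
\item If $Y$ and $Z$ are disjoint and nonempty then $\sigma(Y\cup Z)=\sigma(Y)+\sigma(Z)+\mu(Y,Z)-3$.
\item If moreover $Y\cup Z=B$ then $\sigma(Y)+\sigma(Z)=2g+2-|B|$.
\item If $X_1\cap X_2=\{z\}$ and no edge of $\Gamma_B$ joins $X_1-z$ to $X_2-z$, then $\sigma(X_1\cup X_2)\geq\sigma(X_1)+\sigma(X_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
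Statement (1) is immediate. For (2), the number of white vertices with neighbours in both $Y$ and $Z$ is $|N(Y)|+|N(Z)|-|N(Y\cup Z)|$. Exactly $|I(Y\cup Z)|-|I(Y)|-|I(Z)|$ of these are interior to $Y\cup Z$, and the rest are counted by $\mu(Y,Z)$. For (3), we have $\mu(Y,Z)=0$, and by (\ref{eq_euler})
\[
\sigma(B)=3+e-3|B|-2|W|=2g-1-|B|.
\]
For (4), if $y$ is interior to $X_1\cup X_2$ then the cycle $C_y$ lies in exactly one of $X_1,X_2$. So $|I(X_1\cup X_2)|=|I(X_1)|+|I(X_2)|$ and
\[
\sigma(X_1\cup X_2)-\sigma(X_1)-\sigma(X_2)=|N(X_1)\cap N(X_2)|-\deg z\geq0. \qedhere
\]
\end{proof}

\section{Irreducibles with no splitting}
\label{sec_nosplit}

We keep the notation of Section \ref{sec_excess} and assume in addition that $Q$ has no splitting. We will show that $|B|\leq 2g+2$ and describe the case of equality. All statements also hold with the colours exchanged.

\subsection{Connectivity}

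\begin{lem}
\label{lem_3conn}
No set of at most two vertices separates $\Gamma_W$.
\end{lem}

\begin{proof}
Suppose that $W$ is the disjoint union of $K_1$, $K_2$ and $S$, where $K_1,K_2$ are nonempty, $|S|\leq2$, and no diagonal joins $K_1$ to $K_2$. Put each face that has a vertex in $K_i$ into $\cF_i$. Any other face has white diagonal $S$. Its black diagonal has a third common neighbour, which lies in some $K_i$. Choose such an $i$ and put the face into $\cF_i$. We claim that $(\cF_1,\cF_2)$ is a splitting.

Every edge of $\partial$ has its white end in $S$. Since $\partial$ is nonempty and has even degrees, $S$ has two elements $x,y$, and $\partial$ is complete bipartite with parts $S$ and $J$, where $|J|$ is even. This proves (S1).

Let $c$ be a black vertex of $Q[\cF_i]$. Then
\begin{equation}
\label{eq_side}
\text{every edge from $c$ to $K_i\cup S$ lies in $Q[\cF_i]$.}
\end{equation}
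This is clear for edges to $K_i$. For edges to $S$, either $c\in J$ and they lie in $\partial$, or all faces at $c$ belong to $\cF_i$.

Now let $F\in\cF_i$ have black diagonal $\{a,c\}$. By construction $a$ and $c$ have a common neighbour $u\in K_i$. If they also have one in $K_{3-i}$ then $a,c\in J$, and $u,x,y$ are common neighbours in $Q[\cF_i]$. If not, then by (\ref{eq_side}) all of their common neighbours are common neighbours in $Q[\cF_i]$.

If the white diagonal of $F$ meets $K_i$ then its common neighbours all lie in $Q[\cF_i]$, and again we apply (\ref{eq_side}). Otherwise it is $\{x,y\}$, and all vertices of $J\cup\{a,c\}$ are common neighbours in $Q[\cF_i]$. There are at least three of these unless $\partial$ is the boundary of $F$. In that case no face of $\cF_i-\{F\}$ shares an edge with a face outside this set, so $\cF_i=\{F\}$. This is impossible because $K_i$ is nonempty. Thus (S2) holds, and we have a contradiction.
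\end{proof}

\begin{lem}
\label{lem_active}
Suppose that $X\neq B$ is connected and $|X|\geq2$. Then at least three white vertices are active for $X$.
\end{lem}

\begin{proof}
If $I(X)$ is empty then the common neighbours of any diagonal in $X$ are active. So suppose that $I(X)$ is nonempty. A vertex that is adjacent in $\Gamma_W$ to an interior vertex has two neighbours in $X$, so it is interior or active. A vertex of $B-X$ has at least three neighbours, none of them interior. If there were at most two active vertices, they would therefore separate $I(X)$ from one of these neighbours in $\Gamma_W$, contrary to Lemma \ref{lem_3conn}.
\end{proof}

\subsection{Bonds}

The next lemma is the central step of the proof.

\begin{lem}
\label{lem_bond}
Suppose that $X\neq B$ is connected, that $|X|\geq2$ and that $\Gamma_B[X]$ has no cut vertex. Then $X$ has a bond $(Y,Z)$ with $\mu(Y,Z)\geq3$.
\end{lem}

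\begin{proof}
If $|X|=2$ this follows from Lemma \ref{lem_active}. So assume that $\Gamma_B[X]$ is $2$-connected, and suppose that $\mu\leq2$ for every bond of $X$. The bond $(\{c\},X-c)$ shows that each $c\in X$ has at most two active neighbours. Define a loopless multigraph $H$ on the active vertices by regarding each $c\in X$ that has exactly two active neighbours as an edge between them.

Let $\cF_1$ be the set of faces whose black diagonal is contained in $X$, and let $\cF_2$ consist of the other faces. Both sets are nonempty. We will show that they form a splitting. If $cy$ is an edge of $\partial$ with $c$ black, then the two faces at this edge show that $c\in X$ and that $y$ is active. Since $\partial$ has even degrees, each of its black vertices has degree two in $\partial$. So $\partial$ is the subdivision of a nonempty subgraph of $H$ with even degrees. In particular $H$ contains a cycle.

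We claim that every cycle $D$ of $H$, including any of length two, passes through all active vertices. Suppose that $D$ misses $w$. Let $c,c'\in X$ be two edges of $D$, and let $d,d'\in X$ be two neighbours of $w$. By Menger's theorem $\Gamma_B[X]$ contains two disjoint paths, possibly trivial, from $\{c,c'\}$ to $\{d,d'\}$. By adding adjacent vertices one at a time, we extend these paths to a bond $(Y,Z)$ of $X$. Then $w$ has neighbours in both $Y$ and $Z$. The cycle $D$ has edges in both $Y$ and $Z$, so at least two of its vertices also have neighbours in both. Hence $\mu(Y,Z)\geq3$, which proves the claim.

By Lemma \ref{lem_active}, $H$ has at least three vertices. A spanning cycle together with any further edge would contain a shorter cycle. So $H$ is itself a cycle of length at least three, and $\partial$ is its subdivision. This proves (S1). It also shows that
\begin{equation}
\label{eq_two}
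\text{a vertex of $X$ lies in $\partial$ if and only if it has two active neighbours.}
\end{equation}

Next we observe that $Q[\cF_1]$ contains every edge $cy$ for which $c\in X$ and $y$ is interior or active. If $y$ is interior then all of its faces are in $\cF_1$. If $y$ is active and $c\in\partial$ then $cy$ is an edge of $\partial$. If $c\notin\partial$ then all faces at $c$ are in $\cF_1$, because at least one of them is.

Consider a face in $\cF_1$. The common neighbours of its black diagonal are interior or active, so they are common neighbours in $Q[\cF_1]$. Its white vertices have two common neighbours in $X$ and $H$ has no parallel edges, so they are not both active. Hence one is interior, and all of their common neighbours lie in $X$. These too are common neighbours in $Q[\cF_1]$.

Finally consider a face in $\cF_2$. An edge $cy$ that is not in $Q[\cF_2]$ has both of its faces in $\cF_1$. So either $y$ is interior, or $y$ is active and $c\in X-\partial$. Neither black vertex of our face is in $X-\partial$. One of them is outside $X$, so they have no interior common neighbour. Thus all edges from the black diagonal to its common neighbours lie in $Q[\cF_2]$.

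Let $\{u,w\}$ be the white diagonal of this face and let $z$ be a common neighbour. Neither $u$ nor $w$ is interior. If $zu$ is not in $Q[\cF_2]$, then $u$ is active and $z\in X-\partial$. All faces at $z$ are then in $\cF_1$, so $w$ has two neighbours in $X$ and is also active. This contradicts (\ref{eq_two}). The same applies to $zw$. So (S2) holds and $Q$ has a splitting, a contradiction.
\end{proof}

\begin{thm}
\label{thm_excess}
Every connected set $X\neq B$ satisfies $\sigma(X)\geq0$. In particular $|B|\leq2g+2$.
\end{thm}

\begin{proof}
We use induction on $|X|$, starting from Lemma \ref{lem_excess}(1). If $\Gamma_B[X]$ has a cut vertex, apply Lemma \ref{lem_excess}(4). Otherwise apply Lemma \ref{lem_excess}(2) to the bond given by Lemma \ref{lem_bond}. The last statement follows from Lemma \ref{lem_excess}(3), applied to any bond of $B$.
\end{proof}

\subsection{The case of equality}

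A cycle in a graph is \emph{peripheral} if it is induced and deleting its vertices leaves a connected graph. Tutte \cite{T} proved that the peripheral cycles of a $3$-connected simple graph span its cycle space over $\mathbb Z/2\mathbb Z$.

\begin{thm}
\label{thm_equality}
If $|B|=2g+2$ then $|W|=3$, and the graph of $Q$ is $K_{3,2g+2}$.
\end{thm}

\begin{proof}
Since $|B|\geq4$, the graph $\Gamma_B$ is $3$-connected by Lemma \ref{lem_3conn}. By Theorem \ref{thm_excess} and Lemma \ref{lem_excess}(3), both parts of every bond of $B$ have excess zero. For an edge $\epsilon$ of $\Gamma_B$, let $T(\epsilon)\subset W$ be the set of common neighbours of its ends, so that $|T(\epsilon)|\geq3$.

Let $C$ be a peripheral cycle of $\Gamma_B$. We first show that $T$ is constant on the edges of $C$. Each vertex $c$ of $C$ is adjacent in $\Gamma_B$ to a vertex outside $C$. So both $C$ and the path $P=C-c$ have connected complements, and $\sigma(C)=\sigma(P)=0$.

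The path $P$ is induced, so $I(P)$ is empty. For $w\in N(P)$, suppose that the neighbours of $w$ induce a subgraph of $P$ with $e_w$ edges and $p_w$ components. Then
\[
0=\sigma(P)=\sum_{w\in N(P)}(e_w+p_w-1)-3|E(P)|
=\sum_{\epsilon\in E(P)}(|T(\epsilon)|-3)+\sum_{w\in N(P)}(p_w-1).
\]
All terms on the right are nonnegative, so they vanish. As $c$ is arbitrary, $|T(\epsilon)|=3$ for every edge of $C$. Moreover, a white vertex $w$ with at least three neighbours on $C$ is adjacent to all of $C$. For otherwise there are vertices $u,a,c,a'$ in this order on $C$ such that $w$ is adjacent to $a,c,a'$ but not to $u$, and then $p_w\geq2$ for the path $C-c$.

There are now two cases. Suppose that some $y$ is interior to $C$. Let $s,s'$ be opposite to $y$ in two consecutive faces at $y$. They are distinct by Lemma \ref{lem_corner}, and each shares at least three neighbours with $y$. So $y,s,s'$ are adjacent to all of $C$, and $T(\epsilon)=\{y,s,s'\}$ for every edge of $C$. Suppose instead that $I(C)$ is empty. By Lemma \ref{lem_excess}(2), $\mu(\{c\},C-c)=3$ for every vertex $c$ of $C$. The three vertices counted here include $T(\epsilon)$ for both edges $\epsilon$ of $C$ at $c$, so these two sets are equal. In either case $T$ is constant on $C$.

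Let $T_0$ be the value of $T$ on some peripheral cycle, and let $E_0$ be the set of edges on which $T$ takes this value. Each peripheral cycle is contained in $E_0$ or has no edge in $E_0$. By Tutte's theorem, the intersection of any cycle with $E_0$ lies in the cycle space, so it is empty or the whole cycle. Any two edges of $\Gamma_B$ lie on a common cycle, so $E_0$ contains every edge. Finally each $y\in W$ belongs to $T(\epsilon)$ for the edges $\epsilon$ of $C_y$. Hence $W=T_0$. Since black vertices have degree at least three, the graph is complete bipartite.
\end{proof}

\section{Bipartite quadrangulations}
\label{sec_main}

We can now prove the main theorem. It applies to all bipartite quadrangulations, because the pieces given by Lemma \ref{lem_close} need not be irreducible.

\begin{thm}
\label{thm_main}
Suppose that $Q$ is a bipartite quadrangulation of Euler genus $g$ whose graph is not $K_{3,4}$. Then $Q$ has at most $5g$ blocked faces.
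\end{thm}

\begin{proof}
Choose a counterexample with $g$ minimal and, subject to this, with the fewest vertices. By Lemma \ref{lem_sphere}, $g\geq1$. If some face can be contracted then, by Lemma \ref{lem_contract} and minimality, the result has graph $K_{3,4}$. But then $\kappa(Q)\leq5$ by Lemma \ref{lem_k34}. So $Q$ is irreducible.

Suppose that $Q$ has a splitting $(\cF_1,\cF_2)$, and take $Q_1,Q_2$ as in Lemma \ref{lem_close}. Since $g_i<g$, we have $|\cF_i|\leq5g_i$ unless the graph of $Q_i$ is $K_{3,4}$. The inequality holds in that case too, because $\cF_i$ omits one of the six faces. So $Q$ has at most $5g$ faces, a contradiction.

Thus Section \ref{sec_nosplit} applies to $Q$. Since $Q$ has more than $5g$ faces, (\ref{eq_euler}) gives $|B|+|W|\geq4g+3$, and we may assume that $|B|\geq2g+2$. By Theorems \ref{thm_excess} and \ref{thm_equality}, the graph of $Q$ is $K_{3,2g+2}$. Hence $2g+5\geq4g+3$. So $g=1$ and the graph is $K_{3,4}$, which we excluded.
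\end{proof}

\begin{cor}
\label{cor_order}
An irreducible bipartite quadrangulation of Euler genus $g\geq2$ has at most $5g$ faces, at most $4g+2$ vertices, and at most $3g$ vertices of each colour.
\end{cor}

\begin{proof}
The first two bounds follow from Theorem \ref{thm_main} and (\ref{eq_euler}). For the third, order $B$ so that each vertex after the first is adjacent in $\Gamma_B$ to an earlier one. It shares at least three neighbours with that vertex, so $|W|\leq e-3(|B|-1)$. By (\ref{eq_euler}) this says that $|B|-|W|\leq2g-1$. Adding $|B|+|W|\leq4g+2$ gives $2|B|\leq6g+1$.
\end{proof}

\subsection{Extremal examples}

To attain these bounds we attach small irreducibles to a sphere, as Sulanke \cite{S} did for triangulations.

\begin{thm}
\label{thm_examples}
For every $g\geq2$, the nonorientable surface of Euler genus $g$ has an irreducible bipartite quadrangulation with $3g$ black vertices, $g+2$ white vertices and $5g$ faces.
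\end{thm}

\begin{proof}
Embed $K_{2,g}$ in the sphere, with two white vertices and $g$ black vertices. It has $g$ faces. For each of them take a copy of $K_{3,4}$ in the projective plane, with four black vertices. Remove the face of the sphere and one face of the copy, and identify their boundaries so that the colours agree. Each copy adds a crosscap, two black vertices and one white vertex. It adds no edge between old vertices, so the graph is simple. Every face of the result comes from one of the copies and is already blocked there.
\end{proof}

There is a similar construction for orientable surfaces. The quotient of the square grid by the lattice generated by $(3,1)$ and $(-1,3)$ quadrangulates the torus. Its graph is $K_{5,5}$ minus a perfect matching, in which any two vertices of the same colour have three common neighbours. So it is irreducible, and it attains the bound $4g+2$ for the torus. Using it in place of $K_{3,4}$ gives an irreducible bipartite quadrangulation with $7h+2$ vertices on the sphere with $h\geq2$ handles. The upper bound from Corollary \ref{cor_order} for this surface is $8h+2$.

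\section{Nonbipartite quadrangulations}
\label{sec_general}

In this section $Q$ is an irreducible quadrangulation that is not bipartite. We will apply Theorem \ref{thm_main} to a double cover. Say that a diagonal is \emph{short} if its vertices have only two common neighbours. A short diagonal is an edge of $Q$, and its lifts to the cover are not blocked. Our task is to limit the number of faces lost for this reason.

\begin{lem}
\label{lem_short}
Suppose that the graph of $Q$ is not $K_4$ and that $\{a,c\}$ is a short diagonal. Then at most one face has the form $(a,c,w,p)$ with $\{a,w\}$ short.
\end{lem}

\begin{proof}
Let $(a,b,c,d)$ be a face with diagonal $\{a,c\}$. For any face as in the statement, $w$ is adjacent to $a$ and $c$, so $w\in\{b,d\}$. If there are two such faces then, by Lemma \ref{lem_corner}, they are $(a,c,b,p)$ and $(a,c,d,q)$. These three faces make up the whole rotation at $c$, so the neighbours of $c$ are $a,b,d$.

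Suppose that $p\neq d$. As $\{c,p\}$ is blocked, $p$ is adjacent to $d$. The only common neighbours of $a,d$ are $c,q$, so $p=q$. Two faces now contain the path $c,a,p$, contrary to Lemma \ref{lem_corner}. Hence $p=d$, and similarly $q=b$. But then the three faces cover each edge of a $K_4$ twice, so they form the whole surface.
\end{proof}

\begin{lem}
\label{lem_cover}
Suppose that $Q$ has $n$ vertices, $f$ faces and Euler genus $g$, and that its graph is not $K_4$. There is a bipartite quadrangulation of Euler genus $2g-2$ with at least $2f-n$ blocked faces. If $Q$ has no short diagonal then there is one with $2f$ blocked faces.
\end{lem}

\begin{proof}
Replace each vertex $v$ by a black vertex $v^\bullet$ and a white vertex $v^\circ$, and each edge $uv$ by the edges $u^\bullet v^\circ$ and $u^\circ v^\bullet$. Each face has two lifts. Since $Q$ is not bipartite, we obtain a quadrangulation $\widetilde Q$ of a connected surface of Euler genus $2g-2$. If no diagonal of $Q$ is short then all $2f$ faces of $\widetilde Q$ are blocked. In general we perform two rounds of contractions.

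For the first round, let $M$ be a maximal set of pairwise disjoint short diagonals. Put $k=|M|$ and let $U$ be the set of unmatched vertices, so that $n=2k+|U|$. For each $\{a,c\}\in M$, contract the face of $\widetilde Q$ with diagonal $\{a^\bullet,c^\bullet\}$ across that diagonal. None of these contractions changes the neighbours of any other black vertex, so they are all permitted. Call the result $Q'$. It has $2f-k$ faces.

Every black diagonal of $Q'$ is blocked. This is clear unless it comes from a short diagonal $\{u,w\}\notin M$. In that case we may assume that $u$ is matched to some $t$. Then $u^\circ$ is adjacent to $t^\bullet$ and $w^\bullet$, so it is a third common neighbour.

Now consider an unblocked face of $Q'$, coming from the lift $(u^\circ,p^\bullet,w^\circ,q^\bullet)$. If $u,w$ had a third common neighbour $r$ in $Q$, then $r$ would be matched to $p$ or $q$, say to $p$. The face of $Q$ with short diagonal $\{p,r\}$ would be $(u,p,w,r)$, contrary to Lemma \ref{lem_corner}. So $\{u,w\}$ is short, and at least one of $u,w$ is matched. If $u$ is matched to $t$ then the vertex formed from $u^\bullet$ and $t^\bullet$ is adjacent to both $u^\circ$ and $w^\circ$, so $t\in\{p,q\}$. By Lemma \ref{lem_short}, it follows that for each matched $u$ the vertex $u^\circ$ lies on at most one unblocked face of $Q'$.

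Suppose that $s$ of the unblocked faces have both $u$ and $w$ matched, and that $l$ have exactly one of them matched. We have shown that
\begin{equation}
\label{eq_bad}
2s+l\leq2k.
\end{equation}
Say that a face of the second kind is \emph{owned} by whichever of $u,w$ is unmatched.

For the second round, consider the vertices $w\in U$ in turn. If at most two faces owned by $w$ currently have an unblocked white diagonal, charge those faces to $w$ and do nothing. Otherwise contract one of them across its white diagonal. Afterwards $w^\bullet$ is adjacent to the vertex containing $w^\circ$. It is also adjacent to the other white vertex of every remaining face owned by $w$, and it lies on none of these faces. So their white diagonals are now blocked. Before the contraction, the vertex containing $w^\circ$ lay on at least three faces. By Lemma \ref{lem_contract}, there is therefore at most one face whose black diagonal ceases to be blocked. Charge that face, if it exists, and the contracted face to $w$.

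By Lemma \ref{lem_contract}, blocked faces and blocked white diagonals stay blocked throughout this round. So every owned face that does not end as a blocked face has been charged. If there are $l'$ such faces then $l'\leq l$ and $l'\leq2|U|$. By (\ref{eq_bad}), the number of faces of $\widetilde Q$ that do not end as blocked faces is at most
\[
k+s+l'\leq k+\Big(s+\frac l2\Big)+\frac{l'}2\leq2k+|U|=n. \qedhere
\]
\end{proof}

\begin{thm}
\label{thm_general}
An irreducible quadrangulation of Euler genus $g\geq2$ has at most $8g-6$ vertices. If it is triangle-free then it has at most $4g+2$ vertices.
\end{thm}

\begin{proof}
In the bipartite case apply Corollary \ref{cor_order}, noting that $4g+2\leq8g-6$. Otherwise apply Lemma \ref{lem_cover} and Theorem \ref{thm_main}. The exceptions do not arise, since by (\ref{eq_euler}) the graphs $K_4$ and $K_{3,4}$ quadrangulate only the projective plane. We obtain $2f-n\leq10g-10$, which by (\ref{eq_euler}) says that $n\leq8g-6$. If there is no triangle then there is no short diagonal. In that case $2f\leq10g-10$, and so $n\leq4g-3$.
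\end{proof}

We expect that the examples of Section \ref{sec_main} are also extremal in the two cases that our results leave open.

\begin{conj}
\label{conj}
Every irreducible quadrangulation of Euler genus $g\geq2$ has at most $4g+2$ vertices. Every irreducible quadrangulation of the sphere with $h\geq2$ handles has at most $7h+2$ vertices.
\end{conj}

\section{Application: closed 2-cell embeddings}
\label{sec_application}

In this section graphs may have parallel edges, and the surface is not the sphere. An embedding of a graph $G$ is \emph{closed 2-cell} if each face is a disc bounded by a cycle. Its radial graph has a black vertex for each vertex of $G$, a white vertex for each face, and an edge for each incidence between them. This is a bipartite quadrangulation with one face for each edge of $G$. Every bipartite quadrangulation arises in this way, since we can recover $G$ by drawing the black diagonal in each face.

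Contracting an edge of $G$ gives a closed 2-cell embedding if and only if no third face contains both of its ends. Deleting the edge gives one if and only if its two faces share no third vertex. Call the edge \emph{essential} if neither operation gives a closed 2-cell embedding. The essential edges correspond exactly to the blocked faces of the radial graph, so Theorem \ref{thm_main} takes the following form.

\begin{thm}
\label{thm_essential}
A closed 2-cell embedding of Euler genus $g$ has at most $5g$ essential edges, unless it is $K_4$ in the projective plane or its dual. \qed
\end{thm}

The \emph{face-width} of an embedding is the least number of times that a noncontractible closed curve meets the graph. We use two standard facts (see \cite[Section 5.5]{MT}). An embedding is closed 2-cell if and only if its face-width is at least two and its graph is a single block. Any embedding of face-width at least two has a block whose induced embedding also has face-width at least two.

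These facts imply that a minor-minimal embedding of face-width two is closed 2-cell and that all of its edges are essential. The converse also holds. For an essential edge, the two loops in the proof of Lemma \ref{lem_sphere} cross once, so they are noncontractible. After the edge is contracted or deleted, one of them meets the graph in a single point. Thus the minor-minimal embeddings of face-width two are precisely the closed 2-cell embeddings whose radial graphs are irreducible. Corollary \ref{cor_order} and Theorem \ref{thm_examples} now give the following.

\begin{thm}
\label{thm_minor}
A minor-minimal embedding of face-width two in a surface of Euler genus $g\geq2$ has at most $5g$ edges and at most $3g$ vertices. Every nonorientable surface of Euler genus $g\geq2$ has such an embedding that attains both bounds. \qed
\end{thm}

\end{document}
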